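\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Sep}{\mathsf{S}}

\begin{document}
\title{Offline Dynamic $2,3$-Edge/Vertex Connectivity without SPQR Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Peng, Sandlund and Sleator showed that $2$- and $3$-edge and vertex
connectivity queries in a fully-dynamic graph can be answered offline in
$O(\log n)$ time per operation. We give a short proof of their theorem. A
single construction of small equivalent graphs serves all four kinds of query,
and it uses neither SPQR trees nor an existing algorithm for $3$-connected or
$3$-edge connected components. It rests on one observation about
$st$-numberings: if a vertex set has three neighbors, then the middle one lies
in every set that contains it and is cut off from $s$ and $t$ by two vertices.
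\end{abstract}

\section{Introduction}
\label{sec:intro}

A dynamic connectivity problem asks how well two given vertices are connected
in a graph whose edges come and go. Two vertices are \emph{$c$-edge connected}
if they are joined by $c$ edge-disjoint paths, and \emph{$c$-vertex connected}
if they are joined by $c$ internally vertex-disjoint paths. The second property
is called bi-connectivity for $c=2$ and tri-connectivity for $c=3$.

An \emph{online} algorithm has to answer a query before it sees the next
operation, whereas an \emph{offline} algorithm reads all operations first. The
difference seems to matter. No online fully-dynamic algorithm with
polylogarithmic time is known for pairwise tri-connectivity~\cite{CR26}, but
Peng, Sandlund and Sleator~\cite{PSS19} obtained $O(\log n)$ time per operation
offline for all four properties with $c\in\{2,3\}$. As they point out, this
matches the lower bound of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}.

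Their algorithm, like Eppstein's for minimum spanning trees~\cite{Eppstein94},
recurses on time. In each interval it replaces the unchanging part of the graph
by a small equivalent, and the work lies in building these equivalents in
linear time. They give four constructions, with separate reduction rules for
trees, block trees, cacti and SPQR trees. The third relies on a linear-time
algorithm for $3$-edge connected components~\cite{Tsin09}. The fourth relies on
one for triconnected components~\cite{HT73,GM00}, and has rules for each type
of SPQR node and for chains of nodes.

In this paper we keep their recursion and give one construction in place of the
four. We repeatedly remove a minimal vertex set with two neighbors. An
$st$-numbering lets us find these sets with a stack, by always moving to the
middle one of three neighbors. The removed sets form a tree decomposition,
which we cut into a few parts. Each part has a boundary that is either of
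constant size or impossible to separate, and in both cases it is easy to
replace. We use only Menger's theorem, augmenting paths, and the classical
linear-time algorithms for blocks and for $st$-numberings. We have not tried to
keep the constants small.

Related work treats larger constant $c$. Chalermsook et al.~\cite{CDK21} answer
offline $c$-edge connectivity queries in polylogarithmic time, and Saranurak and
Yingchareonthawornchai~\cite{SY22} build equivalents for vertex cuts in
almost-linear time. Korhonen~\cite{Korhonen25} decomposes a graph along cuts of
any constant size in linear time, by a much longer argument. For cuts of size
two, there are alternatives to the algorithm of Hopcroft and Tarjan due to
Miller and Ramachandran~\cite{MR92} and to Bourneuf and Planken~\cite{BP25}. We
use none of these results.

Several of our techniques are borrowed. The stack comes from Gabow's path-based
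algorithm for strong components~\cite{Gabow00}. That a split component lies
between its two attachments in an $st$-numbering is familiar from SPQR
trees~\cite{DT96}. Cutting a decomposition at lowest common ancestors is
standard in kernelization~\cite{FLMS12}. Keeping one minimum cut for each
partition of a boundary goes back to Hagerup et al.~\cite{HKNR98}, and the form
for vertex cuts appears in~\cite{KW20,SY22}. Our hubs play the role of the
wheels in~\cite{PSS19}. Edge connectivity was reduced to vertex connectivity by
Galil and Italiano~\cite{GI91}, and we use a variant like that
of~\cite{Korhonen25}. We know of no earlier use of the middle neighbor to find
separation pairs.

We prove the following statement, which is Theorem~1 of~\cite{PSS19}.

\begin{theorem}
\label{thm:main}
Suppose that $t$ operations on an $n$-vertex graph are given in advance, each
of which
\begin{itemize}
\item inserts an edge,
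\item deletes an edge, or
\item asks whether two given vertices are $2$-edge connected, $3$-edge
connected, bi-connected or tri-connected at that moment.
\end{itemize}
Then all queries can be answered deterministically in $O(t\log n)$ total time.
\end{theorem}

As in~\cite{PSS19}, the graph starts with no edges. Parallel edges are allowed,
and the two vertices of a query are distinct. The \emph{size} of a graph is its
number of vertices and edges, and $N(C)$ is the set of \emph{neighbors} of a
vertex set $C$, that is, the vertices outside $C$ adjacent to a vertex of $C$.

Section~\ref{sec:framework} sets up the recursion for vertex cuts of size at
most two. Section~\ref{sec:tri} constructs the equivalent graphs that it needs.
Section~\ref{sec:all} expresses the four queries by such cuts and finishes the
proof.

\section{Offline Framework}
\label{sec:framework}

This section is the framework of~\cite{PSS19}, with a definition of equivalence
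suited to our construction.

A \emph{separation} of a graph labels each vertex $\LL$, $\RR$ or $\Sep$ so
that no edge joins an $\LL$ to an $\RR$. Its \emph{order} is the number of
vertices labeled $\Sep$. Parallel edges have no effect on separations, so
whenever we construct an equivalent graph we first discard them by bucket
sorting.

\begin{definition}
For a labeling $\varphi\colon W\to\{\LL,\RR,\Sep\}$ of a vertex set $W$ of $G$,
let $c_G(\varphi)$ be the least order of a separation of $G$ that extends
$\varphi$, or $3$ if there is none of order at most two. Graphs $G$ and $H$
that both contain $W$ are \emph{equivalent on $W$} if
$c_G(\varphi)=c_H(\varphi)$ for every labeling $\varphi$ of $W$. We call the
vertices of $W$ \emph{active}.
\end{definition}

Write $\kappa_G(u,v)$ for the value of the labeling $u\mapsto\LL$,
$v\mapsto\RR$. This is the least number of other vertices whose removal
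separates $u$ from $v$, capped at $3$.

\begin{lemma}
\label{lem:add}
Let $G$ and $H$ be equivalent on $W$, and let $E$ be a set of edges with both
ends in $W$. Then $G+E$ and $H+E$ are equivalent on every subset of $W$.
\end{lemma}

\begin{proof}
Fix a labeling of $W$. If an edge of $E$ joins an $\LL$ to an $\RR$, the value
is $3$ in both graphs. Otherwise adding $E$ does not change which separations
extend the labeling. Finally, the value of a labeling of a subset of $W$ is the
minimum over its extensions to $W$. \qed
\end{proof}

This allows us to compress a graph before adding the edges that change.

\begin{lemma}
\label{lem:framework}
Suppose that, given a graph with $k\ge1$ active vertices, an equivalent graph
of size $O(k)$ can be found in linear time. Then $t$ edge updates and queries
for $\kappa(u,v)$ can be processed offline in $O(t\log t)$ time.
\end{lemma}

\begin{proof}
Ignore vertices that no operation names, and use a search tree to pair each
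deletion with its insertion. For an interval $I$ of operations, let $W_I$ be
the set of vertices named in $I$. Let $P_I$ be the graph of \emph{permanent}
edges, those inserted before $I$ and still present after it. We recursively
halve the sequence, and compute for each interval $I$ a graph $H_I$ of size
$O(|I|)$ that is equivalent to $P_I$ on $W_I$. For the whole sequence, $P_I$ has
no edges and we take $H_I=P_I$.

Let $J$ be a half of $I$. Then $P_J=P_I+E$, where each edge of $E$ is inserted
or deleted during $I$. Hence $E$ has its ends in $W_I$, and one scan of $I$
finds it. By Lemma~\ref{lem:add}, $H_I+E$ is equivalent to $P_J$ on $W_J$. We
obtain $H_J$ by applying the assumed algorithm to $H_I+E$ and $W_J$, and we
renumber the vertices of $H_J$ consecutively, both in the graph and in the
operations of $J$. This takes $O(|I|)$ time, so each of the $O(\log t)$ levels
takes $O(t)$ time.

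If $I$ is a single query, then $P_I$ is the current graph and $H_I$ has constant
size, so we answer by brute force. \qed
\end{proof}

\section{Equivalent Graphs for Tri-connectivity}
\label{sec:tri}

We now give the algorithm that Lemma~\ref{lem:framework} asks for. Call a
vertex set \emph{inseparable} if any two of its vertices are joined by three
internally disjoint paths. A separation of order at most two cannot use both
$\LL$ and $\RR$ on such a set. In Sections~\ref{subsec:pieces}
and~\ref{subsec:stack} we find a tree decomposition whose large bags are
inseparable. We cut it into parts in Section~\ref{subsec:trim} and replace the
parts in Section~\ref{subsec:full}.

\subsection{Pieces}
\label{subsec:pieces}

An \emph{$st$-numbering} of a graph is a linear order on its vertices in which
the first and last vertices, the \emph{poles}, are adjacent, and every other
vertex has a smaller and a larger neighbor. Every $2$-connected graph has
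one~\cite{LEC67}, and depth-first search finds one in linear time~\cite{ET76}.

Let $K$ be a graph with an $st$-numbering. A \emph{piece} of $K$ is a nonempty
set of vertices that contains no pole and has at most two neighbors.

\begin{lemma}
\label{lem:middle}
Every piece $D$ has one neighbor smaller than all its vertices and one larger
than all its vertices. If $C\subseteq D$ and $u_1<u_2<u_3$ are neighbors of
$C$, then $u_2\in D$.
\end{lemma}

\begin{proof}
The least vertex of $D$ has a smaller neighbor $a$, and the greatest has a
larger neighbor $b$. So $N(D)=\{a,b\}$. The vertices $u_1,u_2,u_3$ lie in
$D\cup\{a,b\}$, whose least element is $a$ and whose greatest is $b$. Thus $u_2$
is neither $a$ nor $b$. \qed
\end{proof}

To \emph{eliminate} a piece $D$ with neighbors $a<b$, delete $D$ and add the
edge $ab$ if it is absent. We say that $u$ \emph{forces} $v$ if every piece
that contains $u$ also contains $v$. Forcing is transitive.

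\begin{lemma}
\label{lem:eliminate}
Let $K'$ arise from $K$ by eliminating a piece $D$. Then the inherited order is
an $st$-numbering of $K'$, and $K$ contains a subdivision of $K'$. If two
vertices $u,v$ survive and $u$ forces $v$ in $K$, then $u$ forces $v$ in $K'$.
\end{lemma}

\begin{proof}
Only $a$ and $b$ lose neighbors. The vertex $a$ loses larger ones and is now
adjacent to $b$, and symmetrically for $b$. So the order is an $st$-numbering.
From any vertex of $D$, a descending path leaves $D$ at $a$ and an ascending
path leaves $D$ at $b$. Together they represent the edge $ab$.

Let $D'$ be a piece of $K'$ containing $u$. If $D'$ contains neither $a$ nor
$b$, it is a piece of $K$. Otherwise $a$ and $b$ both lie in
$D'\cup N_{K'}(D')$, so $D'\cup D$ is a piece of $K$. In both cases $v\in D'$.
\qed
\end{proof}

We will eliminate only pieces that are minimal under inclusion, for the
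following reason.

\begin{lemma}
\label{lem:minimal}
If $C$ is a minimal piece of $K$ and $|C|\ge2$, then $C\cup N(C)$ is
inseparable in $K$.
\end{lemma}

\begin{proof}
Let $a<b$ be the neighbors of $C$, and let $J$ be the subgraph induced by
$C\cup\{a,b\}$ together with the edge $ab$. A descending path from $a$, an
ascending path from $b$ and the edge between the poles form an $a$--$b$ path
that avoids $C$. So $K$ contains a subdivision of $J$, and by Menger's theorem
it is enough to show that $J$ is $3$-connected.

Suppose that $J-X$ is disconnected and $|X|\le2$. Since $a$ and $b$ are
adjacent, some component $D$ of $J-X$ contains neither. Then $D\subseteq C$ and
$N_K(D)\subseteq X$, so $D$ is a piece and $D=C$. It follows that $X=\{a,b\}$,
and $J-X$ consists of the single component $D$, a contradiction. \qed
\end{proof}

\subsection{Finding Minimal Pieces}
\label{subsec:stack}

Lemma~\ref{lem:middle} turns any three neighbors of a set into a forced vertex.
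We follow forced vertices and merge cycles, as one does for strong components.

\begin{lemma}
\label{lem:stack}
Given a graph with an $st$-numbering, we can in linear total time eliminate
minimal pieces, one after another, until only the poles remain.
\end{lemma}

\begin{proof}
We keep a stack of disjoint sets $C_1,\dots,C_h$ of vertices other than the
poles, with $C_h$ on top, and repeat the first of these steps that applies.
\begin{enumerate}
\item If the stack is empty, push $\{v\}$ for any remaining vertex $v$ that is
not a pole. Stop if there is none.
\item If $C_h$ has at most two neighbors, eliminate it and pop it.
\item Take any three neighbors of $C_h$ and let $u$ be the middle one, which
cannot be a pole. If $u$ lies in some $C_j$, replace $C_j,\dots,C_h$ by their
union. Otherwise push $\{u\}$.
\end{enumerate}

\emph{Correctness.} Consecutive sets on the stack are always adjacent. We claim
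also that
\begin{equation}
\label{eq:force}
\text{every vertex of $C_i$ forces every vertex of $C_j$ whenever $i\le j$.}
\end{equation}
Step~1 establishes this, and Step~2 preserves it by Lemma~\ref{lem:eliminate}.
In Step~3, a piece containing any vertex on the stack contains all of $C_h$,
and so contains $u$ by Lemma~\ref{lem:middle}. Thus every vertex on the stack
forces $u$, which justifies the push. If $u\in C_j$, then $u$ forces all of
$C_j\cup\dots\cup C_h$, which justifies the merge. By~\eqref{eq:force} with
$i=j=h$, each piece eliminated in Step~2 is minimal.

\emph{Running time.} Each vertex is pushed at most once, and every other step
lowers the stack, so the number of pushes, pops and pairwise merges is linear.
Store the vertices on the stack in one array, in the order they were pushed,
and record their positions. The sets are then consecutive ranges, and we can
test membership in $C_h$ in constant time. To merge, join the top two sets
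until the top set contains $u$.

To find neighbors, give a linked list to each set on the stack and to each
vertex not yet pushed, starting from the adjacency lists. Every entry of a list
will be a neighbor of its owner, a member of its owner, or an eliminated
vertex. Moreover, the list of an unpushed vertex will contain all its
neighbors, and the list of $C_j$ will contain all neighbors of $C_j$ outside
$C_{j+1}\cup\dots\cup C_h$. A push reuses a list and a merge concatenates
lists, which preserves these properties.

When Step~2 adds an edge $ab$, append $a$ and $b$ to the list of $C_{h-1}$ if
$h>1$. If either of $a,b$ is unpushed, also append the other to its list. No
other list needs an entry. Indeed, if $h>1$, then $C_{h-1}$ is adjacent to $C_h$
and so contains one of the two vertices, say $a$. A lower set containing $b$
gains only the neighbor $a$, which it is not required to list.

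In particular, the list of $C_h$ contains all its neighbors. Scan it from the
front, deleting members of $C_h$, eliminated vertices and repetitions, until
three distinct neighbors have been seen or the list ends. This takes constant
time plus constant time per deletion. Each elimination creates at most four
entries, so the total time is linear. \qed
\end{proof}

For example, on the complete graph with vertices $1<2<3<4$ the algorithm may
push $\{2\}$, then push the middle neighbor $3$, whose own middle neighbor is
$2$. It then merges the two sets and eliminates $\{2,3\}$. On a cycle it
eliminates one vertex at a time.

Recall that a \emph{tree decomposition} of $G$ is a tree whose nodes carry
vertex sets, called \emph{bags}, such that each edge of $G$ has both ends in
some bag and the bags containing any one vertex form a nonempty subtree.

\begin{lemma}
\label{lem:decomposition}
For any graph $G$, we can find in linear time a tree decomposition in which
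adjacent bags share at most two vertices and every bag with more than three
vertices is inseparable in $G$.
\end{lemma}

\begin{proof}
First let $G$ be $2$-connected. Compute an $st$-numbering and apply
Lemma~\ref{lem:stack}. The root bag consists of the poles. Each eliminated piece
$C$, with neighbors $a$ and $b$, gives the bag $C\cup\{a,b\}$. Its parent is
the bag of the first piece eliminated that contains $a$ or $b$, or the root if
both are poles. The parent contains both $a$ and $b$, since they stay adjacent
until one of them is eliminated.

Now undo the eliminations, last one first. Each adds a leaf whose bag covers
the restored vertices and edges and meets the existing bags only in $\{a,b\}$.
So we have a tree decomposition of $G$. By Lemma~\ref{lem:eliminate}, $G$
contains a subdivision of every intermediate graph. Hence the bags with more
than three vertices are inseparable in $G$ by Lemma~\ref{lem:minimal}.

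For general $G$, find the blocks in linear time~\cite{Tarjan72} and decompose
each one, using a single bag for a block with at most two vertices. For each
cut vertex $v$, add a bag $\{v\}$ and join it to one bag containing $v$ in each
block through $v$. This gives a tree for each component of $G$, and we link
these into one tree arbitrarily. \qed
\end{proof}

\subsection{Trimming the Decomposition}
\label{subsec:trim}

The decomposition may have many more nodes than there are active vertices, so
we group its nodes into a few parts.

\begin{lemma}
\label{lem:parts}
Given a graph $G$ with $k\ge1$ active vertices, we can in linear time write $G$
as a union of $p\le4k$ subgraphs $G_1,\dots,G_p$ of linear total size with the
following property. Let $Z_i$ consist of the vertices of $G_i$ that are active
or belong to another $G_j$. Then $\sum_i|Z_i|=O(k)$, and every $Z_i$ with more
than four vertices is inseparable in $G$.
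\end{lemma}

\begin{proof}
Root the tree of Lemma~\ref{lem:decomposition}. For each active vertex choose a
node whose bag contains it. In one bottom-up pass, mark the chosen nodes and
their pairwise lowest common ancestors. Fewer than $2k$ nodes are marked.

Consider a component of the unmarked nodes. It has at most one marked neighbor
above it. It also has at most one below it, since the lowest common ancestor of
two would be a marked node of the component. Call the component a
\emph{corridor} if it has both. There are fewer than $2k$ corridors, since each
contains the parent of a marked node. Join every other component to its unique
marked neighbor. This divides the tree into $p\le4k$ subtrees, or \emph{parts}.
Each part is a corridor or contains exactly one marked node.

The vertices of $G_i$ are those in the bags of the $i$th part. We give each edge
$uv$ to one part with a bag containing both ends. The deeper of the highest bag
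containing $u$ and the highest bag containing $v$ is such a bag.

A vertex of $Z_i$ either lies in both bags of a tree edge leaving the part, or
is an active vertex whose chosen node is in the part. There are $p-1$ tree
edges between parts, so $\sum_i|Z_i|\le k+4(p-1)$. A corridor has no chosen
node and is left by two tree edges, so there $|Z_i|\le4$. In any other part,
every tree edge leaving it starts at its marked node, and no other node is
chosen. So $Z_i$ lies in one bag, and is inseparable if $|Z_i|>4$. \qed
\end{proof}

\subsection{Constructing the Full Equivalent}
\label{subsec:full}

A part with a small boundary can be compressed without looking at its
structure.

\begin{lemma}
\label{lem:small}
Given a graph $F$ and a set $Z$ of at most four of its vertices, we can find in
linear time a graph of constant size, on a subset of the vertices of $F$, that
is equivalent to $F$ on $Z$.
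\end{lemma}

\begin{proof}
For each of the at most $3^4$ labelings $\varphi$ of $Z$ with
$c_F(\varphi)\le2$, find a separation of least order extending it. This is a
minimum vertex cut between the vertices labeled $\LL$ and those labeled $\RR$,
once those labeled $\Sep$ are deleted. Three searches for augmenting paths find
the cut or show that it is too large. Let $Y$ consist of $Z$ and all vertices
labeled $\Sep$ in these separations, so that $|Y|=O(1)$. Let $F'$ be the graph
on $Y$ in which two vertices are adjacent if $F$ has a path between them with
no inner vertex in $Y$. One search from each vertex of $Y$ computes it.

Each chosen separation restricts to a separation of $F'$, because a path from
an $\LL$ to an $\RR$ has an inner vertex labeled $\Sep$, and that vertex is in
$Y$. Conversely, take a separation of $F'$. The neighbors of a component of
$F-Y$ form a clique in $F'$, so they do not carry both $\LL$ and $\RR$. Label
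the component $\RR$ if it has a neighbor labeled $\RR$, and $\LL$ otherwise.
This gives a separation of $F$ of the same order. \qed
\end{proof}

A part with a large boundary only has to keep that boundary inseparable.

\begin{lemma}
\label{lem:equivalent}
For any graph $G$ with $k\ge1$ active vertices, an equivalent graph $H$ of size
$O(k)$ can be found in linear time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:parts}. If $|Z_i|\le4$, let $H_i$ be the graph that
Lemma~\ref{lem:small} gives for $G_i$ and $Z_i$. Otherwise choose three
\emph{hubs} in $Z_i$, and let $H_i$ be the graph on $Z_i$ that joins each hub to
every other vertex. The union $H$ of the $H_i$ has size $O(k)$ and is built in
linear time.

The set $Z=\bigcup_iZ_i$ contains the active vertices, so by
Lemma~\ref{lem:add} it suffices to prove equivalence on $Z$. Take a separation
of order at most two in one of $G$ and $H$. We keep its labels on $Z$ and
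extend them to the other graph without increasing the order. The vertices of
$G_i$ and $H_i$ outside $Z_i$ belong to no other part, so we may treat each $i$
on its own. If $|Z_i|\le4$, the extension exists by Lemma~\ref{lem:small}.

If $|Z_i|>4$, then $Z_i$ does not carry both $\LL$ and $\RR$. For a separation
of $G$, this holds because $Z_i$ is inseparable. For a separation of $H$, it
holds because some hub is not labeled $\Sep$, and that hub is adjacent to the
rest of $Z_i$. So we may give all vertices of the part outside $Z_i$ a single
label, $\LL$ or $\RR$, whose opposite does not occur on $Z_i$. \qed
\end{proof}

\section{Edge Connectivity and Bi-connectivity}
\label{sec:all}

No further equivalents are needed, because all four queries can be read from
$\kappa$. For $r\in\{1,3\}$, let $G^{(r)}$ have $r$ copies $v_1,\dots,v_r$ of
each vertex $v$ of $G$, and one vertex for each edge of $G$, adjacent to all
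copies of the two ends of that edge.

\begin{lemma}
\label{lem:queries}
Let $c\le3$. Vertices $u$ and $v$ are $c$-vertex connected in $G$ if and only if
$\kappa_{G^{(1)}}(u_1,v_1)\ge c$, and they are $c$-edge connected in $G$ if and
only if $\kappa_{G^{(3)}}(u_1,v_1)\ge c$.
\end{lemma}

\begin{proof}
The graph $G^{(1)}$ is a subdivision of $G$ in which $u_1$ and $v_1$ are not
adjacent, so the first claim is Menger's theorem. For the second, an edge cut
between $u$ and $v$ gives a vertex cut of the same size between $u_1$ and $v_1$
in $G^{(3)}$. Conversely, let $X$ be such a vertex cut with $|X|\le2$. Every
vertex of $G$ has a copy outside $X$, so a $u$--$v$ path that uses no edge
represented in $X$ would lift to a $u_1$--$v_1$ path avoiding $X$. Hence the
edges represented in $X$ separate $u$ from $v$. The claim follows from the edge
version of Menger's theorem. \qed
\end{proof}

Vertex connectivity is sometimes defined by the absence of small vertex cuts,
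which changes the answer only for adjacent vertices. Under that convention we
query $\kappa_G$ itself.

We can now prove Theorem~\ref{thm:main}. An update of $G$ amounts to at most six
edge updates of $G^{(r)}$. By Lemmas~\ref{lem:framework}, \ref{lem:equivalent}
and~\ref{lem:queries}, all queries can therefore be answered in $O(t\log t)$
time. This is $O(t\log n)$ if $t\le n^2$.

For longer sequences we use batches, as in~\cite{PSS19}. A fourth parallel copy
of an edge affects no answer, so we count multiplicities in a search tree and
keep at most three copies. The graph then always has $O(n^2)$ edges. Split the
sequence into $\lceil t/n^2\rceil$ batches of at most $n^2$ operations, and
begin each with insertions that rebuild the current graph. Each batch takes
$O(n^2\log n)$ time, for a total of $O(t\log n)$. \qed

\begin{remark}
An initial graph with $m$ edges adds only $O(n+m)$ to the running time. At the
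root of the recursion, apply Lemma~\ref{lem:equivalent} once to the initial
edges that are never deleted.
\end{remark}

\end{document}
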